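# The Quantum Hall States of Field Induced Spin Density Waves: a Single Fourier Component is Exact at Weak Coupling

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Quantized Nesting Model explains the Hall plateaux of quasi one dimensional conductors by assuming that the spin density wave has one Fourier component. I prove this assumption for the full mean field free energy, with all Landau gaps retained. Below a threshold coupling and at every temperature, the absolute minimum over order parameters of arbitrary period and shape is exactly a plane wave. This remains true where two plateaux have the same energy, and for either sign of the Hall number. The proof needs three conditions on the band structure. In the parameter regime of the Bechgaard salts two of them hold automatically, and the third only excludes certain multiple degeneracies. Transitions between plateaux are therefore first order: the weak coupling model has no split transition line, no tetracritical point and no soft magneto-roton there.

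PACS numbers: 72.15.Nj, 73.40.Hm, 75.30.Fv

## 1 Introduction

In a magnetic field, the Bechgaard salts go through a cascade of Field Induced Spin Density Wave (FISDW) phases, each with its own Hall plateau [1]. Gor'kov and Lebed traced the instability to the one dimensional motion of electrons on an open Fermi surface [2]. Héritier, Montambaux and Lederer found that the unstable wave vector is $2k_F+NG$, where $G$ is the magnetic wave vector [3]. The ordered phase of this Quantized Nesting Model (QNM) was solved with one Fourier component of the magnetization [4], and its Hall conductivity was shown to be fixed by $N$ [5]. Lederer's review [6] argues that this description also covers the sign reversals of the Hall effect, once the small hopping terms of Zanchi and Montambaux [7] are included.

The single component is an ansatz. The review notes that a superposition might be preferred at low temperature or near a boundary between subphases, and it reads the split transition lines of ref. [8] as a sign of such mixing. Mixed states have been studied through expansions in a few chosen components [9, 10, 12], and through self-consistent calculations with a lattice potential [11]. Dupuis and Yakovenko [12], following Lebed [10], examined the coexistence of successive phases with umklapp scattering. Later work on the value of the wave vector [13] again used one component, and the magneto-roton calculations [14] concern small oscillations around it. To my knowledge, none of this work bounds the free energy of an arbitrary order parameter from below.

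In this paper I give such a bound, and it is attained by the plane wave. Exact minimizers are known for the half filled Peierls chain [15] and for some BCS functionals [16], but those problems have no orbital field and no competing Hall numbers. The difficulty here is that two subphases can be exactly degenerate, so that no error term, however small, may be discarded.

Section 2 states the result, sections 3 to 5 prove it, and section 6 draws the consequences.

## 2 The Quantized Nesting Model without an Ansatz

### 2.1 The free energy

Consider one layer of chains, labelled by $j$, with a linear spectrum along $x$ and a forward scattering repulsion $g$. As in ref. [6], the magnetization is transverse to the field. There are then two order parameters, which pair $(R\uparrow,L\downarrow)$ and $(R\downarrow,L\uparrow)$. The Zeeman energy drops out, and the free energy is the sum of two identical functionals. I study one of them.

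Take $\hbar=k_B=v_F=G=1$ and $p=-i\partial_j$. The mean field Hamiltonian is

$$
\mathcal H=\begin{pmatrix}-i\partial_x+t_\perp(p-x)&\Delta(\mathbf r)\\ \bar\Delta(\mathbf r)&i\partial_x+t_\perp(p-x)\end{pmatrix},\qquad \mathbf r=(x,j),
$$

where $t_\perp(p)=-2t_b\cos p-2t_b'\cos2p-2t_3\cos3p-\dots$ is any finite cosine series.

The order parameter is any bounded function which is periodic in both directions up to phase factors. The cell is arbitrary, so this class contains all plane waves and all periodic arrays of walls, solitons and vortices. Write $\Delta=\sum_Q\Delta_Qe^{iQ\cdot\mathbf r}$ with $Q=(q,\theta)$, where $q$ is measured from $2k_F$.

Let $\Phi'=t_\perp$ and $w=e^{i(p-x)}$. The usual change of phase removes $t_\perp$ from $\mathcal H$ and replaces $\Delta$ by an operator on the chain index:

$$
M(x)=\sum_Q\Delta_Qe^{iQ\cdot\mathbf r}\sum_nI_n(\theta)w^n,\qquad e^{-i\Phi(p+\theta)-i\Phi(p)}=\sum_nI_n(\theta)e^{inp}. \tag{1}
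$$

The $I_n$ decay exponentially in $n$, $\sum_n|I_n|^2=1$, and $|I_n(-\theta)|=|I_n(\theta)|$.

Let $\langle\cdot\rangle$ denote the trace per chain, averaged over $x$ and summed over diagonal blocks. Relative to the metal, and in units of $1/2\pi$, the free energy is

$$
F[\Delta]=\frac{\langle|\Delta|^2\rangle}{\lambda}-2\int_0^\Omega\ell_\omega\,d\nu(\omega),\qquad\lambda=\frac g{2\pi}. \tag{2}
$$

Here $\Omega$ is a fixed cutoff. The measure $\nu$ gives weight $2\pi T$ to each positive fermion Matsubara frequency, and $d\nu=d\omega$ at $T=0$. The quantity $2\ell_\omega$ is the change of $\ln\det(\mathcal H^2+\omega^2)$ per chain and unit length. A change of chemical potential only shifts $q$, so it makes no difference whether the density is fixed.

I use the standard expression of this determinant through Lyapunov exponents, in Riccati form [17]. It states that $\omega+\ell_\omega$ is the mean growth rate of the growing solutions of $\psi'=A\psi$:

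$$
A=\begin{pmatrix}-\omega&M\\M^\dagger&\omega\end{pmatrix},\qquad\ell_\omega=\mathrm{Re}\langle M^\dagger\Gamma\rangle,\qquad\Gamma'=M-2\omega\Gamma-\Gamma M^\dagger\Gamma, \tag{3}
$$

where $\Gamma$ is the unique solution with $\sup_x\|\Gamma\|<1$.

### 2.2 The result

Call *peaks* the points $(N_a,\theta_a^0)$ where $|I_n(\theta)|$ reaches its absolute maximum over $n$ and $\theta$. They come in mirror pairs $(N,\pm\theta)$, and a pair is one point if $\theta=0$ or $\pi$. I assume:

- **(A)** $\partial_\theta^2|I_n|^2<0$ at each peak.
- **(B)** The peaks form one pair, or two pairs with different $N$.
- **(C)** No peak lies at $\theta=\pm\pi/2$.

One pair describes a plateau, and two pairs describe a transition between plateaux. For nearby dispersions, "peaks" will mean the local maxima which continue these points. Their heights are denoted $I_a$, and $I_*=\max_aI_a$.

**Theorem.** *Assume (A)–(C). There is $\lambda_0>0$ such that, for $\lambda<\lambda_0$ and every $T\ge0$, one of the following holds.*

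1. *$F\ge0$ for all order parameters.*
2. *$F$ has a negative minimum, and every minimizer is a plane wave $\sqrt s\,e^{i(qx+\theta j+\varphi)}$.*

*The second case always holds at $T=0$. In that case there is a peak $a$ with $I_a=I_*+O(\lambda)$ such that, with $m^2=T^2+|I_{N_a}(\theta)|^2s$,*

$$
q=N_a+O(m^2/\lambda),\qquad\theta=\theta_a^0+O(\lambda^{1/2}),\qquad\ln\frac1m=\frac1{\lambda I_*^2}+O(1). \tag{4}
$$

*The same $\lambda_0$ serves for all sufficiently close values of $\Omega$ and of the hopping integrals.*

The proof also gives a stability inequality, eq. (19). Below, $c$ and $C$ are positive constants independent of $\lambda$, $T$ and $\Delta$, and $X\asymp Y$ means $cY\le X\le CY$.

### 2.3 The regime of the Bechgaard salts

In these compounds $t_b$ is much larger than the magnetic energy and than the other harmonics [6].

**Proposition.** *Consider the four harmonic dispersion of ref. [7], with $t_b'$ and $t_3$ in a bounded range. If $t_b$ is large enough and $|t_4|$ small enough, then (A) and (C) hold.*

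*Proof.* Up to a phase, $I_n$ is the $n$th Fourier coefficient of

$$
\exp i\left[z\sin p+2t_b'\cos\theta\sin2p+\tfrac43t_3\cos\tfrac{3\theta}2\sin3p+t_4\cos2\theta\sin4p\right],\qquad z=4t_b\cos\tfrac\theta2 .
$$

Bessel functions are $O(|z|^{-1/3})$ uniformly in their order, and the other three factors have summable Fourier coefficients. By Parseval's identity, the largest coefficient at $z=0$ is bounded below. Thus the peaks have bounded $z$ and $n$. In particular $\theta\to\pi$, which gives (C).

As a function of $z$, the coefficient converges with its derivatives to the real coefficient $J_n$ of $e^{i(z\sin p+z'\sin2p)}$, with $z'=-2t_b'$. By compactness it suffices to show that every absolute maximum of $|J_n|$ over $(n,z)$ is nondegenerate. We have

$$
2\partial_zJ_l=J_{l-1}-J_{l+1},\qquad lJ_l=\tfrac z2(J_{l-1}+J_{l+1})+z'(J_{l-2}+J_{l+2}).
$$

Hence $4\partial_z^2J_n=J_{n-2}+J_{n+2}-2J_n$. At an absolute maximum this vanishes only if $J_{n\pm2}=J_n$. Then $n\pm2$ are maxima too, so $J_{n-3}=J_{n-1}=J_{n+1}=J_{n+3}$. Subtracting the recurrence at $l=n$ from those at $l=n\pm2$ gives $\pm2J_n=z'(J_{n\pm4}-J_n)$. This is impossible for $z'=0$. For $z'\neq0$ it makes one of $|J_{n\pm4}|$ larger than $|J_n|$, a contradiction. ∎

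In this regime the theorem therefore applies at every field, except where three pairs tie or where two pairs with the same $N$ tie.

## 3 Two Inequalities for an Arbitrary Order Parameter

### 3.1 Large amplitudes

Let $\Delta^b=\Delta\min(1,b/|\Delta|)$.

**Lemma 1.** *There is $c_0\in(0,\frac12]$ such that, for small $\lambda$ and $\epsilon=e^{-c_0/\lambda}$,*

$$
F[\Delta]\ge F[\Delta^\epsilon]+\frac1{2\lambda}\langle|\Delta|^2-|\Delta^\epsilon|^2\rangle .
$$

*Proof.* Suppose $|\Delta|\le b$. The variation of $\ell_\omega$ is the trace of $\delta\mathcal H\cdot\mathcal H/(\mathcal H^2+\omega^2)$. Since $\delta\mathcal H$ is local, only the $RL$ kernel of the second factor at coincident points is needed.

The free resolvent has no $RL$ element, and its kernel has norm at most $e^{-\omega|x-x'|}$. For $\omega\ge\omega_0=4b$, the Born series therefore bounds the $RL$ kernel by $Cb/\omega$. It also bounds the diagonal kernel of $\omega/(\mathcal H^2+\omega^2)$ by $C$.

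For $\omega<\omega_0$, write

$$
\frac{\mathcal H}{\mathcal H^2+\omega^2}=\frac{\mathcal H}{\mathcal H^2+\omega_0^2}+\frac{\mathcal H}{\mathcal H^2+\omega^2}\,\frac{\omega_0^2-\omega^2}{\mathcal H^2+\omega_0^2}.
$$

The first term contributes $O(b)$, because $\nu(0,\omega_0)\le2\omega_0$. For real $e$, $\int|e|\,d\nu/(e^2+\omega^2)\le\pi/2$. The integral of the second term is thus bounded in modulus by $C\omega_0^2/(\mathcal H^2+\omega_0^2)$, whose kernel is also $O(b)$. Altogether,

$$
\Big|\delta\!\int\ell_\omega\,d\nu\Big|\le Cb\,[1+\ln_+(\Omega/b)]\,\langle|\delta\Delta|\rangle .
$$

Now vary $b$ in $\Delta^b$, and let $v$ be the volume fraction where $|\Delta|>b$. The first term of (2) grows at the rate $2bv/\lambda$. For $b\ge\epsilon$ and $c_0$ small, the second term changes at most half as fast. Integrate over $b$. ∎

### 3.2 A variational bound on the Lyapunov exponent

The next lemma is a form of the classical estimate of Lyapunov exponents by an adapted metric [18]. Write $\mathrm{Re}\,X=(X+X^\dagger)/2$.

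**Lemma 2.** *Let $B(x)$ and $E(x)>0$ be operators with the periodicity of the problem. Suppose that they, their inverses and $B'$ are bounded. Put $Y=\mathrm{Re}(B^{-1}AB-B^{-1}B')$. Then*

$$
\omega+\ell_\omega\le\tfrac14\langle E+YE^{-1}Y\rangle . \tag{5}
$$

*Proof.* By (3), $X=B^{-1}\binom\Gamma1$ satisfies $X'=(B^{-1}AB-B^{-1}B')X-X(\omega+M^\dagger\Gamma)$. Let $P$ be the orthogonal projection on the range of $X$. The derivative of the bounded function $\mathrm{tr}\ln X^\dagger X$ has zero mean, which gives $\omega+\ell_\omega=\langle PY\rangle$. The same argument for $\mathrm{tr}\ln B^\dagger B$ gives $\langle Y\rangle=0$. With the involution $\Sigma=2P-1$, we get $\omega+\ell_\omega=\frac12\langle\Sigma Y\rangle$. Now expand $\langle(Y-E\Sigma)^\dagger E^{-1}(Y-E\Sigma)\rangle\ge0$. ∎

The choice $B=1$, $E=\omega$ gives $\ell_\omega\le\langle|\Delta|^2\rangle/2\omega$, so that $F\ge0$ for $T\ge\epsilon$. From now on I take $T<\epsilon$ and $|\Delta|\le\epsilon$.

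## 4 A Single Order Parameter

### 4.1 Floquet form

Consider $\Delta=\sqrt s\,e^{iQ\cdot\mathbf r}$ with $q=N+\delta$ and $(N,\theta)$ near a peak. Put

$$
\rho=|I_N|^2s,\qquad m^2=T^2+\rho,\qquad\Lambda=\ln(1/m),\qquad R=\sqrt{\omega^2+\rho}.
$$

Note that $R\ge m$ on the support of $\nu$. Take $\rho\le\rho_0$ and $|\delta|\le c_1m$, where $\rho_0$ and $c_1$ are small constants.

We have $M=\sqrt\rho\,\mathcal U\,u(w)$. Here $\mathcal U=I_N\Delta w^N/\sqrt\rho$ is unitary, $\mathcal U'=i\delta\,\mathcal U$, and $u=\sum u_nw^n$ with $u_n=I_{N+n}/I_N$. The change of frame $\mathrm{diag}(\mathcal U,1)$ turns $A$ into $\mathsf a-i\delta/2$, where

$$
\mathsf a=\begin{pmatrix}-\zeta&\sqrt\rho\,u\\\sqrt\rho\,u^\dagger&\zeta\end{pmatrix},\qquad\zeta=\omega+i\delta/2 .
$$

This is a scalar periodic system. For $\omega$ below a small constant, its monodromy is close to 1. Floquet's theorem then gives a periodic matrix $\mathsf b(w)$ of mean 1 such that $\mathsf a_0=\mathsf b^{-1}\mathsf a\mathsf b-\mathsf b^{-1}\mathsf b'$ is constant. The matrix $\mathsf b$ is analytic in $\zeta$, $\sqrt\rho$ and $w$. Its diagonal entries are even in $\sqrt\rho$ and equal $1+O(\rho)$. The others are odd, and up to $O(\rho^{3/2})$ they are

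$$
\mathsf b_{12}=\sqrt\rho\sum_{n\ne0}\frac{u_nw^n}{2\zeta-in},\qquad\mathsf b_{21}=-\sqrt\rho\sum_{n\ne0}\frac{\bar u_nw^{-n}}{2\zeta-in}. \tag{6}
$$

The matrix $\mathsf a_0$ is the mean of $\mathsf a\mathsf b$. After a constant diagonal conjugation of size $1+O(\rho)$, it becomes $\begin{pmatrix}-\alpha&\beta\\\beta&\alpha\end{pmatrix}$ with

$$
\alpha=\zeta+\rho\,\alpha_1(\zeta)+O(\rho^2),\qquad\beta=\sqrt\rho\,(1+O(\rho)),\qquad\alpha_1(\zeta)=\sum_{n\ne0}\frac{|u_n|^2}{2\zeta-in}. \tag{7}
$$

Thus $\omega+\ell_\omega=\mathrm{Re}\,\mathcal E$, where

$$
\mathcal E=\sqrt{\alpha^2+\beta^2}=\sqrt{\zeta^2+\rho}+\frac{\rho\,\zeta\,\alpha_1}{\sqrt{\zeta^2+\rho}}+O(\rho^2/R).
$$

Expanding in $\delta$ and using $\mathrm{Re}\,\alpha_1(\omega)=O(\omega)$, we find

$$
\omega+\ell_\omega=R+\rho\,\mathrm{Re}\,\alpha_1(\omega)-\frac{\rho\delta^2}{8R^3}\Big[1+O\Big(\frac{\delta^2}{R^2}\Big)\Big]+O\Big(\frac{\rho(\rho+|\delta|)}R\Big). \tag{8}
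$$

At larger $\omega$, iteration of (3) gives the same formula. Integrating,

$$
\frac F\rho=\frac1{\lambda|I_N(\theta)|^2}+f_0(\theta)+f(\rho)+S,\qquad f(\rho)=-2\int\frac{d\nu}{R+\omega}, \tag{9}
$$

$$
S=\delta^2\int\frac{d\nu}{4R^3}\,[1+O(\delta^2/m^2)]+O\big(\Lambda(\rho+|\delta|)\big).
$$

The function $f_0$ is bounded, $f=-\Lambda+O(1)$, and both $f'$ and $\int d\nu/R^3$ are $\asymp m^{-2}$. These expansions also hold in a complex disc of radius $cm^2$ around $\rho$, with $\mathrm{Re}\,\mathcal E$ continued analytically. Cauchy's estimate therefore gives $\partial_\rho S=O(\Lambda^2)$ whenever $\delta=O(\Lambda m^2)$.

### 4.2 Bringing the subphases to the same energy

Fix a small $\Theta$ such that $|I_{N_a}|^2$ is strictly concave for $|\theta-\theta_a^0|\le\Theta$. Restrict the neighbourhood in the theorem so that $|I_n(\theta)|^2\le I_*^2-c$ away from these intervals.

Let $F_a(\lambda)$ be the minimum of (9) over the box $|\theta-\theta_a^0|\le\Theta$, $\rho\le\rho_0$, $|\delta|\le c_1m$. Put $F_*=\min_aF_a(\lambda)$. Suppose for now that $F_*<0$. This always holds at $T=0$, since $f\to-\infty$ as $\rho\to0$.

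By continuity, for each peak there is a coupling $\lambda_a\ge\lambda$ with $F_a(\lambda_a)=F_*$. Eq. (9) shows that

$$
\frac1{\lambda_aI_a^2}=\frac1{\lambda I_*^2}+O(1). \tag{10}
$$

Let $P_a$ be a wave which attains this minimum, with parameters $Q_a=(N_a+\delta_a,\theta_a)$, $s_a$ and $\rho_a$. I call these the *reference waves*.

Comparison with $\delta=0$ gives $\delta_a=O(\Lambda m^2)$, and comparison with $\theta=\theta_a^0$ gives $\theta_a-\theta_a^0=O(\lambda^{1/2})$. Also $0<\rho_a<\rho_0$, since $F_*<0$. So $P_a$ is an interior minimum, and stationarity in $\rho$ reads

$$
-F_*=\rho_a^2\,[f'(\rho_a)+O(\Lambda^2)].
$$

This gives $F_*/\rho_a=O(1)$, and then (9) and (10) give (4) for every $P_a$. In particular $\Lambda\asymp1/\lambda$ and $s_a\ll\epsilon^2$.

Moreover $(\rho^2f')'=\rho\int d\nu/2R^3$, so that $d\ln(\rho^2f')/d\ln\rho\asymp1$. Since $F_*$ is the same for all $a$,

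$$
\rho_a/\rho_b=1+O(m^2/\lambda^2). \tag{11}
$$

### 4.3 The metric which makes Lemma 2 exact

For $P_a$, write $(\alpha,\beta)=\mathcal E(\cos\phi,\sin\phi)$. Then $d\phi=(\alpha\,d\beta-\beta\,d\alpha)/\mathcal E^2$, so (7) and (4) give $\mathrm{Im}\,\phi=O(\sqrt\rho/\lambda)$.

Conjugate by the rotation matrix of imaginary angle $\pm\frac i2\mathrm{Im}\,\phi$, with the sign which removes $\mathrm{Im}\,\phi$. This turns $\mathsf a_0$ into $\mathcal E$ times a Hermitian involution. Let $\tilde{\mathsf b}$ be the product of $\mathsf b$ with the two constant conjugations, and set

$$
B_a=\mathrm{diag}(\mathcal U,1)\,\tilde{\mathsf b}(w)\,\mathrm{diag}(\mathcal U^\dagger,1).
$$

For this choice $Y^2=(\mathrm{Re}\,\mathcal E)^2$. Hence (5) is an equality when $E=\mathrm{Re}\,\mathcal E$.

Let $R_1=\sqrt{\omega^2+\rho_1}$, where 1 labels any one peak. By (8) and (11),

$$
\mathrm{Re}\,\mathcal E=R_1(1+e_a),\qquad e_a=O(\rho_a/\lambda^2). \tag{12}
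$$

## 5 Multiple Order Parameters

### 5.1 A lower bound which is exact on all the reference waves

Define the window of peak $a$ by $-\frac12\le q-N_a<\frac12$ and $|\theta-\theta_a^0|\le\Theta$. Let $\lambda(Q)$ equal $\lambda_a$ in this window, and $\lambda$ outside all windows. Let $F_1$ be (2) with its first term replaced by $\sum|\Delta_Q|^2/\lambda(Q)$. Then $F\ge F_1$, and $F_1[P_a]=F_*$ for every $a$.

Set $\kappa=\lambda^4$. Choose a smooth even function $0\le\vartheta\le1$, equal to 1 on $[-\frac18,\frac18]$ and to 0 outside $[-\frac14,\frac14]$. Let $\Delta_a$ be the part of $\Delta$ selected by the Fourier multiplier

$$
\pi_a(Q)=\vartheta\Big(\frac{q-N_a}\kappa\Big)\,\vartheta\Big(\frac{\theta-\theta_a^0}\Theta\Big).
$$

This multiplier equals 1 near $Q_a$, and $|\Delta_a|\le C\epsilon$.

Let $Z[\Delta]$ be the Hermitian off-diagonal matrix with upper entry $\partial_x^{-1}[1-\vartheta(-i\partial_x)]M$. It serves to remove the rapidly oscillating part of $M$. For $\omega<\kappa$, define functions $c_{ik}(w)$ by

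$$
B_a-1-Z[P_a]=\begin{pmatrix}\mathcal Uc_{11}\mathcal U^\dagger&\mathcal Uc_{12}\\c_{21}\mathcal U^\dagger&\mathcal U^\dagger\mathcal U\,c_{22}\end{pmatrix}. \tag{13}
$$

By (6) and section 4.3, the diagonal $c$'s are $O(\rho/\lambda^2)$. The off-diagonal ones have a constant part $O(\sqrt\rho/\lambda)$ and an oscillating part $O(\kappa\sqrt\rho)$. Their Fourier coefficients decay exponentially.

For an arbitrary $\Delta$, let $C_a[\Delta]$ be the right side of (13) with $\mathcal U$ replaced by $I_{N_a}(\theta_a)\Delta_aw^{N_a}/\sqrt{\rho_a}$. Choose

$$
B=1+Z[\Delta]+\sum_aC_a[\Delta],\qquad E=R_1\Big(1+\sum_ae_a\frac{|\Delta_a|^2}{s_a}\Big). \tag{14}
$$

Define $F_2$ from $F_1$ by using the bound (5), with this choice, for $\omega<\kappa$. The exact $\ell_\omega$ is kept for $\omega\ge\kappa$. Then

$$
F\ge F_1\ge F_2,\qquad F_2[P_a]=F_* .
$$

Among plane waves, $F_1$ is stationary at $P_a$, and $F_1-F_2\ge0$ vanishes there. So $F_2$ is stationary at $P_a$ as well.

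The advantage of $F_2$ is that it has a convergent power series, even at $T=0$. Give an expression $\sum_n\int d\mu_n(\xi)\,\Delta(\mathbf r+\xi_1)\bar\Delta(\mathbf r+\xi_2)\cdots w^n$ the norm $\sum_n\int(1+D)^2\,d|\mu_n|$, where $D$ is the diameter of the set $\{0,(0,n),\xi_1,\xi_2,\dots\}$. This norm is submultiplicative.

The norms of $M$, $B-1$, $B'$ and $E/R_1-1$ are at most $\lambda^{-C}$. So is the operator norm of $(2\omega+\partial_x)^{-1}$ for $\omega\ge\kappa$. Also $\int d\nu/R_1=O(1/\lambda)$. The geometric series for $B^{-1}$ and $E^{-1}$, and the iteration of (3), therefore give

$$
F_2=C_0+\sum_Qk(Q)|\Delta_Q|^2+\sum_{l\ge2}\Big\langle\int d\mu_l(\xi)\,\Delta(\mathbf r+\xi_1)\bar\Delta(\mathbf r+\xi_2)\cdots\bar\Delta(\mathbf r+\xi_{2l})\Big\rangle, \tag{15}
$$

with $\int(1+D)^2\,d|\mu_l|\le\lambda^{-Cl}$. The series converges because $\epsilon$ is smaller than any power of $\lambda$.

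### 5.2 The quadratic and quartic terms

Write $q=N+\delta$ with $-\frac12\le\delta<\frac12$, and put

$$
L_0=\int_0^\kappa\frac{d\nu}{R_1},\qquad L(\delta)=\int_\kappa^\Omega\frac{4\omega\,d\nu}{4\omega^2+\delta^2}.
$$

By (4), $L_0+L(0)=1/(\lambda I_*^2)+O(1)$.

The part of $Y$ linear in $\Delta$ is off-diagonal, with entry $\vartheta(-i\partial_x)M$ plus a multiplier of size $O(\kappa/\lambda)$ acting on $\Delta$. Indeed, the constant parts of $c_{12}$ and $c_{21}$ enter only with a factor $\omega$ or $\delta$, and both are $O(\kappa)$ where they occur. The quadratic part of $Y$ has coefficients $O(\lambda^{-2})$ and enters $\langle Y^2\rangle$ with a factor $\omega$. The terms in $e_a$ enter with a factor $R_1^2-\omega^2=\rho_1$. Therefore

$$
k(Q)=\frac1{\lambda(Q)}-|I_N(\theta)|^2\,[L_0\vartheta(\delta)^2+L(\delta)]-\sum_{n\ne N}|I_n(\theta)|^2L(q-n)+O(\kappa/\lambda^2). \tag{16}
$$

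The error bound also holds after two derivatives $\kappa\partial_q$ or $\partial_\theta$. The sum over $n\neq N$ is bounded, together with its derivatives. Three facts follow.

1. In a window, for $|\delta|\le\kappa$, we have $\partial_\theta^2k\ge c/\lambda$, $\partial_q^2k\ge c/\kappa^2$ and $|\partial_q\partial_\theta k|\le C/\kappa$. So the Hessian of $k$ is at least $c$.
2. In a window, for $|\delta|\ge\kappa$, we have $k(N+\delta,\theta)\ge k(N,\theta)+c$. This is because $L(0)-L(\delta)\ge c\ln(1+\delta^2/\kappa^2)$, which dominates the $O(|\delta|)$ variation of the sum.
3. Outside the windows, $k\ge c/\lambda$.

Next evaluate the quartic term on wave vectors taken among the $Q_a$. Frequencies $\omega<\kappa$ contribute $O(\lambda^{-5})$. Each power of $\Delta$ in (14) costs at most $1/\lambda$, and the frequency integral costs one more.

For $\omega\ge\kappa$, eq. (3) gives

$$
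\ell^{(4)}_\omega=-\mathrm{Re}\langle M^\dagger(2\omega+\partial_x)^{-1}(\Gamma_1M^\dagger\Gamma_1)\rangle,\qquad\Gamma_1=(2\omega+\partial_x)^{-1}M .
$$

Unless all four harmonics of $M$ are the resonant ones, $n=N_a$, one of the three denominators is bounded below by a constant. Such terms contribute $O(1/\kappa)$.

It follows that each ordered monomial $\Delta_a\bar\Delta_b\Delta_c\bar\Delta_d$ with $N_a+N_c=N_b+N_d$ has coefficient

$$
(1+o(1))\,K\,I_aI_bI_cI_d,\qquad K=\int_\kappa^\Omega\frac{d\nu}{4\omega^3}\asymp\lambda^{-8}, \tag{17}
$$

up to a phase. The phase is 1 when $\{a,c\}=\{b,d\}$.

### 5.3 Expansion around the local wave

Let $d(Q)$ be the distance from $Q$ to the nearest $Q_a$, or 1 if that is smaller. Put $y_a=|\Delta_a|^2/s_a$ and

$$
\mathcal D^2=\sum_Qd(Q)^2|\Delta_Q|^2,\qquad W(\mathbf r)=\rho_1^2\Big[\Big(1-\sum_ay_a\Big)^2+\sum_{a<b}y_ay_b\Big].
$$

Since all $s_a\asymp\rho_1$, we have pointwise

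$$
|\Delta_a\Delta_b|\le C\sqrt W\quad(a\ne b),\qquad|\Delta_a|\,\big||\Delta_a|^2-s_a\big|\le C\epsilon\sqrt W. \tag{18}
$$

Call a quantity *negligible* if it is bounded by $\epsilon\lambda^{-C}(\mathcal D^2+\langle W\rangle)$. In (15), substitute

$$
\Delta(\mathbf r+\xi)=\sum_a\Delta_a(\mathbf r)e^{iQ_a\cdot\xi}+\eta_\xi(\mathbf r).
$$

Then $|\eta_\xi|\le C\epsilon$. Parseval's identity gives $\langle|\eta_\xi|^2\rangle^{1/2}\le C\kappa^{-1}(1+|\xi|)\mathcal D$. The terms of degree $2l$ fall into the following classes. In each class the sum over $l$ converges, by the bound on $\mu_l$.

**Two or more factors $\eta$.** These terms are of order $\epsilon^{2l-2}\mathcal D^2$, hence negligible.

**One factor $\eta$, with two different peaks among the other factors.** By (18) these are of order $\epsilon^{2l-3}\mathcal D\langle W\rangle^{1/2}$, hence negligible.

**One factor $\eta$, with a single peak $a$.** In $\eta_\xi\bar\Delta_a|\Delta_a|^{2l-2}$, replace $|\Delta_a|^{2l-2}$ by $s_a^{l-1}$. By (18) the error is negligible. What remains is a quadratic form in $\Delta$. Its multiplier vanishes at every $Q_b$ and is $O(\epsilon\lambda^{-C})$ with two derivatives.

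**No factor $\eta$, a single peak.** These terms combine with $C_0$ and $k(Q_a)|\Delta_a|^2$ to form $U_a(|\Delta_a|^2)$. Here $U_a(s)$ is the value of $F_2$ on the plane wave with wave vector $Q_a$ and squared amplitude $s$.

**No factor $\eta$, several peaks, $l=2$.** The spectrum of each $\Delta_a$ is concentrated near its peak. For small $\Theta$, the mean of $\Delta_a\bar\Delta_b\Delta_c\bar\Delta_d$ therefore vanishes unless the corresponding peaks of the original dispersion satisfy

$$
(N_a+N_c,\ \theta_a^0+\theta_c^0)=(N_b+N_d,\ \theta_b^0+\theta_d^0),
$$

with angles taken modulo $2\pi$. By (B) and (C), there are only two possibilities.

- $\{a,c\}=\{b,d\}$. This gives four monomials for each $a<b$.
- The four peaks are distinct. This requires two pairs $\pm\theta$ and $\pm\theta'$ with $2\theta\equiv\pm2\theta'$. By (C) only one sign can occur, so there are at most eight such monomials.

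**No factor $\eta$, several peaks, $l\ge3$.** If no peak occurs $2l-1$ times, the monomial contains two disjoint mixed pairs. It is then bounded by $C^l\epsilon^{2l-4}W$, which is negligible. Otherwise it is $\Delta_b\bar\Delta_a|\Delta_a|^{2l-2}$ or its conjugate. By (18), this differs negligibly from $s_a^{l-2}\Delta_b\bar\Delta_a|\Delta_a|^2$, whose mean is zero.

Collecting the terms,

$$
F_2=\sum_Q\hat k(Q)|\Delta_Q|^2+\langle U\rangle+\text{negligible},
$$

$$
U=C_0+\sum_a\big[U_a(|\Delta_a|^2)-C_0\big]+\text{surviving mixed quartic terms}.
$$

The multiplier $\hat k$ is $k-\sum_ak(Q_a)\pi_a^2$ plus the small multiplier found above. Stationarity in $s$ gives $k(Q_a)=O(s_a\lambda^{-C})$. Thus $\hat k-k$ is $O(\epsilon\lambda^{-C})$ with two derivatives, and $\hat k(Q_a)=0$.

### 5.4 End of the proof

**The gradient term.** Apply the last formula to a plane wave with squared amplitude $s_a$ and $Q$ close to $Q_a$. It gives $F_2-F_*=s_a\hat k(Q)+O(|Q-Q_a|^2)$. Since $F_2$ is stationary, $\nabla\hat k(Q_a)=0$. The three facts of section 5.2 now imply $\hat k\ge c\,d^2$ everywhere.

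**The local term.** The function $U_a-F_*$ has a double zero at $s_a$. At $s=0$ it equals $\gamma=C_0-F_*$, which does not depend on $a$. By (15) and (17), $\gamma=(1+o(1))K\rho_a^2$ and

$$
U_a-F_*=\gamma(1-y_a)^2\,\big[1+O(\lambda^{-C}|\Delta_a|^2)\big].
$$

The correction is negligible by (18).

The mixed terms with $\{a,c\}=\{b,d\}$ add $(4+o(1))\gamma\sum_{a<b}y_ay_b$. Those with four distinct peaks are at most $(8+o(1))\gamma\sqrt{y_1y_2y_3y_4}$ in modulus. By the inequality of arithmetic and geometric means, this is at most $(\frac43+o(1))\gamma\sum_{a<b}y_ay_b$. Finally,

$$
1+\sum_a\big[(1-y_a)^2-1\big]=\Big(1-\sum_ay_a\Big)^2-2\sum_{a<b}y_ay_b .
$$

Up to negligible terms, therefore,

$$
U-F_*\ge\gamma\Big[\Big(1-\sum_ay_a\Big)^2+\Big(\tfrac23-o(1)\Big)\sum_{a<b}y_ay_b\Big]\ge cKW .
$$

For small $\lambda$ the negligible terms are absorbed, and we obtain the stability inequality

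$$
\boxed{\,F[\Delta]-F_*\ \ge\ c\,\big(\mathcal D^2+\langle W\rangle\big)\,}\qquad(|\Delta|\le\epsilon). \tag{19}
$$

Together with Lemma 1, this shows that $F_*$ is the absolute minimum. A minimizer must satisfy $|\Delta|\le\epsilon$, $\mathcal D=0$ and $W=0$. It is thus one of the $P_a$, up to a phase, and it must have $\lambda_a=\lambda$. Eq. (10) then gives $I_a=I_*+O(\lambda)$.

There remains the case $F_*=0$, with $0<T<\epsilon$. Let $\lambda_c\ge\lambda$ be the coupling above which $F_*$ is negative. By (9), $1/(\lambda_cI_*^2)=\ln(1/T)+O(1)$, so $\lambda_c=O(\lambda)$. Apply (19) and Lemma 1 at couplings decreasing to $\lambda_c$. Since $F_*\to0$, we get $F\ge0$ at $\lambda_c$, and hence at $\lambda$. This proves the theorem. ∎

## 6 Hall Plateaux, Transition Lines and the Magneto-Roton

**The Hall effect.** At $T=0$, replace $\omega$ by $-ie$ in (7), with $e$ a real energy. The exponent $\mathcal E$ has a nonzero real part for $|e|\le\sqrt\rho/2$. The Fermi level of the minimizer thus lies in the gap opened by the harmonic $N$.

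For a pinned wave of this kind, refs. [5] give a Hall conductance $Ne^2/h$ for each of the two order parameters, in the sign convention of ref. [6]. Away from a transition both have the same $N$, so

$$
\sigma_{xy}=2Ne^2/h
$$

per layer. This value now belongs to the true mean field ground state. Whenever one pair of peaks leads by more than $C\lambda$, $N$ is its index. The sign of $N$ played no role, so a negative leading peak, as found in ref. [7], gives a stable negative plateau.

**The transition lines.** A change of field rescales $t_\perp$, $\Omega$ and $T$. By compactness, one $\lambda_0$ serves on any closed, bounded field interval where (A)–(C) hold. Throughout the ordered part of this interval, each order parameter is a plane wave with $q$ exponentially close to an integer. The index $N$ can change only by a jump between two waves of nonzero amplitude. No intermediate superposition occurs, even in an exponentially narrow range of fields. This excludes both split lines and tetracritical points.

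The theorem allows the small shift of $q$ near $T_c$ found in refs. [13]. The critical end points reported there occur at stronger coupling, where the theorem makes no claim.

**The magneto-roton.** Perturb a minimizer at wave vectors $Q_a\pm\mathbf q$, with $\mathbf q\ne0$. The right side of (19) is strictly positive at second order. It is so through $\mathcal D^2$ in general, and through $W$ when the perturbation falls on another $Q_b$. Every such mode has a positive static stiffness, including at the transition itself. No magneto-roton condenses before the first order jump.

## 7 Conclusion

The single component description of FISDW phases is the exact solution of the weak coupling mean field problem. More precisely:

- The plane wave is the absolute minimum among order parameters of arbitrary period, at all temperatures, with all Landau gaps included.
- This holds at the transitions between plateaux, and inequality (19) bounds the cost of any admixture.
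- For the band structure of the Bechgaard salts, the only condition left to check is the absence of the multiple degeneracies excluded by (B).

The result has limits. I have not computed $\lambda_0$, so I do not claim that a given compound lies below it. Fluctuations beyond mean field, a longitudinal magnetization and modulations from layer to layer have not been treated.

Within these limits, the split lines of ref. [8] cannot be a superposition of Fourier components in the plain QNM. Their explanation requires a stronger coupling, a multiple degeneracy, or an ingredient outside the model, such as umklapp scattering [10, 12], a lattice or anion potential, or disorder.
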